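# Value-at-Risk for Total Cost in Markov Decision Processes is EXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the *value-at-risk* (quantile) of the total cost in Markov decision processes with non-negative costs. The decision problem asks whether some strategy reaches a goal within a given budget with a given probability. It was known to be PSPACE-hard and in EXPTIME, and we prove that it is EXPTIME-complete. Hardness persists for strict and universal queries, and for approximation with a precision given in binary. The exact problem is hard already when chance affects only the costs, which is the stochastic on-time arrival problem of route planning. We also obtain EXPTIME-completeness for the conditional value-at-risk.

## 1 Introduction

**Budget constraints** are among the most common requirements on a stochastic system. A task should finish before a deadline, or before a battery is empty, with probability at least 95%. In a Markov decision process (MDP) with non-negative costs, let $K$ be the cost paid until a goal is reached. We then ask for a strategy with $\mathbb P[K\le B]\ge\tau$. The least such budget $B$ is a *quantile* of the cost, also called its *value-at-risk* (VaR).

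**The complexity** of such a requirement, with numbers written in binary, depends on its shape:

- An *almost-sure budget*, $\mathbb P[K\le B]=1$, can be decided in polynomial time [16].
- An *exact cost*, $\mathbb P[K=B]=1$, leads to an EXPTIME-complete problem, since it expresses countdown games [4, 6].
- A *quantile*, $\mathbb P[K\le B]\ge\tau$, can be decided in exponential time [8, 16]. Laroussinie and Sproston proved NP-hardness in 2005 [8]. Haase and Kiefer raised this to PSPACE-hardness in 2015 [4], leaving the gap to EXPTIME open.

The obstacle in the last case is monotonicity. A countdown game is hard because spending too little is as bad as spending too much. Under a budget, spending less never hurts.

**Our contribution.** We close this gap and show that the answer is robust.

- The quantile problem is EXPTIME-complete for every fixed rational $\tau\in(0,1)$, see Section 4.1.
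- With $\tau$ in the input, it is EXPTIME-complete already for adaptive routing in series-parallel networks with random travel times, see Section 4.2.
- Bounding the conditional value-at-risk (CVaR) of the total cost is EXPTIME-complete at every fixed rational level in $(0,1)$, see Section 4.3.
- Approximating the maximal or the minimal probability up to an error given in binary is EXPTIME-hard. This also settles strict and universal queries, see Section 5.

Our reductions resemble the NP-hardness proof of Křetínský and Meggendorfer for conjunctions of CVaR constraints [7]. There, every choice is followed by a coin toss that sends half of the runs into a side gadget. The gadget is tuned so that the intended choices meet the threshold exactly and all other behaviour falls short. A quantitative constraint thus enforces a discrete condition. Enforcing such a condition over exponentially many rounds requires two further ingredients:

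- a side gadget whose success probability is an *exactly affine* function of the remaining budget, so that it can refund the cost of every move;
- a variant of the gadget that also inspects digits of the remaining budget, and so penalizes false claims about them.

### 1.1 Related work

**Quantiles.** Ummels and Baier [16] study existential and universal quantile queries and give exponential-time algorithms. The closest work to ours is that of Haase and Kiefer [4]. They prove PSPACE-completeness for acyclic MDP, and EXPTIME-completeness when Boolean combinations of cost bounds are allowed. Their PSPACE-hardness proof already compensates an expensive move by a chance of finishing early. That compensation is approximate and serves for polynomially many rounds, whereas ours is exact. Markov chains are treated in [4, 5], and conjunctions of quantile constraints in [13].

**Finite horizon.** Balaji et al. [1] prove that computing an optimal action for a horizon given in binary is EXPTIME-complete. This compares optimal values with each other, and these may have exponentially many digits. A quantile query compares one value with a number written in the input.

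**Routing.** The on-time arrival problem is studied by Fan, Kalaba and Moore [2]. Its discrete version is solved by dynamic programming over the remaining time, and optimal routes may contain loops [15]. We are not aware of a matching lower bound.

**CVaR.** For weighted reachability and mean payoff, a single CVaR constraint can be decided in polynomial time by trying every candidate for the VaR [7]. For non-negative total cost, exponential-time algorithms are known [9, 11].

**Techniques.** Our refunds resemble potential-based reward shaping [10], but must be paid in probability. Encoding a computation in the digits of a counter is familiar from countdown games [6]. Section 5 relies on the interactive proofs of Goldwasser, Kalai and Rothblum [3].

## 2 Preliminaries

### 2.1 Basic definitions

**Markov decision processes.** An MDP has a finite set $S$ of states, including an initial state $s_0$ and a state $\mathsf{goal}$, where runs end. Every other state $s$ has a finite non-empty set $\mathrm{Av}(s)$ of actions. An action $a$ has a finitely supported distribution $\Delta(a)$ over pairs $(c,s')$ of a non-negative integer cost and a successor. Distributions are listed explicitly, probabilities are rational, and all numbers are written in binary. A *Markov chain* has one action in each non-goal state.

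**Strategies.** A strategy $\sigma$ maps each history of states, actions and costs to a distribution over the available actions. It induces a probability measure $\mathbb P^\sigma_s$ on the runs from $s$. An MDP is *stopping* if every strategy reaches $\mathsf{goal}$ almost surely.

### 2.2 Total cost and risk

The *total cost* $K$ of a run is the sum of its costs if it reaches $\mathsf{goal}$, and $\infty$ otherwise. For $\mathrm{opt}\in\{\max,\min\}$ and $b\in\mathbb Z$, let
$$V^{\mathrm{opt}}(s,b)=\operatorname*{opt}_\sigma\ \mathbb P^\sigma_s[K\le b].$$
These are optimal reachability probabilities in the finite *unfolded* MDP, which stores the remaining budget in its state. Hence the optima are attained and satisfy the Bellman equations [12]. We have $V^{\mathrm{opt}}(s,b)=0$ for $b<0$. For $b\ge0$, we have $V^{\mathrm{opt}}(\mathsf{goal},b)=1$ and, in all other states,
$$V^{\mathrm{opt}}(s,b)=\operatorname*{opt}_{a\in \mathrm{Av}(s)}\ \sum_{c,s'}\Delta(a)(c,s')\,V^{\mathrm{opt}}(s',b-c).$$
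We call the sum the *value of the action* $a$, and abbreviate $V^{\max}$ to $V$.

For $p\in(0,1)$ and integrable $K$, let
$$\mathrm{VaR}_p=\min\{b\mid \mathbb P[K\le b]\ge1-p\}.$$
The conditional value-at-risk is the mean of the most expensive $p$-fraction of the outcomes. Writing $x^+=\max(x,0)$, it satisfies
$$\mathrm{CVaR}_p=\min_{t\in\mathbb R}\Big(t+\tfrac1p\,\mathbb E[(K-t)^+]\Big),\tag{1}$$
and the minimum is attained at $t=\mathrm{VaR}_p$ [14].

### 2.3 Countdown games

A *countdown game* has a finite set $Q$ of positions and a finite set of *moves* $\mu=(q,c)$, where $q\in Q$ and $c$ is a positive integer. Each move has a non-empty set $\mathrm{Succ}(\mu)\subseteq Q$ of successors, among which an opponent chooses. We write $c_{\max}\ge1$ for the largest $c$.

A configuration $(q,n)\in Q\times\mathbb Z$ is *winning* if

- $n=0$, or
- $n>0$ and there is a move $\mu=(q,c)$ such that $(q',n-c)$ is winning for all $q'\in\mathrm{Succ}(\mu)$.

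In particular, no configuration with $n<0$ is winning.

**Proposition 2.1** ([6]). *Given a countdown game and a configuration $(q_0,n_0)$ with $n_0\ge0$, with all numbers in binary, deciding whether $(q_0,n_0)$ is winning is EXPTIME-complete.*

## 3 Quantile queries: Problem statement

For $\mathrm{opt}\in\{\max,\min\}$ and ${\rhd}\in\{\ge,>\}$, an instance of $\mathsf{Quantile}^{\mathrm{opt}}_{\rhd}$ consists of an MDP, an integer budget $B\ge0$ and a rational $\tau\in[0,1]$. The question is whether
$$V^{\mathrm{opt}}(s_0,B)\rhd\tau .$$
The choice $\max$ gives existential queries and $\min$ gives universal ones. The central case is $\mathsf{Quantile}^{\max}_{\ge}$, which asks for a strategy with $\mathrm{VaR}_{1-\tau}\le B$.

All four problems are in EXPTIME, because the unfolded MDP has exponential size and can be solved by linear programming [16]. We also recall the standard observation that the threshold can be fixed.

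**Lemma 3.1.** *Fix a rational $\tau^*\in(0,1)$ and let $\theta=\min(\tau^*,1-\tau^*)$. An instance with optimal probability $v$ and threshold $\tau$ can be transformed in polynomial time into one with optimal probability $\tau^*+\theta(v-\tau)$. The transformation preserves stopping.*

*Proof.* Add a new initial state with one action. With probability $\theta$ it moves to $s_0$ at cost $0$. With probability $\tau^*-\theta\tau$ it moves to $\mathsf{goal}$ at cost $0$. Otherwise it moves to $\mathsf{goal}$ at cost $B+1$. All three probabilities are non-negative by the choice of $\theta$. ∎

## 4 Exact thresholds

We begin with general MDP, where the argument is simplest, and then adapt it to routing and to CVaR.

### 4.1 Markov decision processes

**Replacing the opponent by chance is not enough.** The reduction for exact costs lets chance pick the successors and lets the strategy stop at any time. It fails for budgets.

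**Example 4.1.** Take one position $q$ with the single move $(q,2)$, leading back to $q$. For $n\ge0$, the configuration $(q,n)$ is winning iff $n$ is even. Yet a strategy that stops at once respects every budget. ◇

We therefore make stopping succeed only with a fixed probability, and we refund the cost of each move. For a power of two $H=2^h$, define the affine function
$$\varphi(x)=\frac{H+x}{8H}.$$

**Lemma 4.2.** *For every rational $g\in[-H,6H]$ one can construct in polynomial time an acyclic Markov chain $L_g$ with $O(h)$ states such that*
$$\mathbb P[K\le b]=\varphi(b+g)\qquad\text{for all integers }0\le b<H.$$

*Proof.* The chain has three branches, each ending in $\mathsf{goal}$.

- With probability $\varphi(g)$ it pays nothing.
- With probability $\frac18$ it pays $1$ and then, for $i=0,\dots,h-1$, pays $2^i$ or $0$ according to a fair coin. This cost is uniform on $\{1,\dots,H\}$.
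- With the remaining probability $\frac78-\varphi(g)\ge0$ it pays $H$.

Thus $\mathbb P[K\le b]=\varphi(g)+\frac{b}{8H}=\varphi(b+g)$. ∎

We call $L_g$ the *lottery with bonus* $g$.

**Theorem 4.3.** *$\mathsf{Quantile}^{\max}_{\ge}$ is EXPTIME-complete, even for stopping MDP and any fixed rational $\tau\in(0,1)$.*

*Proof.* Take a countdown game with initial configuration $(q_0,n_0)$, and let $H$ be the least power of two above $n_0+c_{\max}$. The MDP consists of $Q$, $\mathsf{goal}$ and the lotteries used below. It starts in $q_0$, and $B=n_0$. A state $q\in Q$ has the following actions.

- The action $\mathsf{stop}$ leads to $\mathsf{goal}$. It costs $0$ with probability $\varphi(0)$, and $H$ otherwise.
- Each move $\mu=(q,c)$ is an action that tosses a fair coin. On heads it enters $L_c$ at cost $0$. On tails it pays $c$ and moves to a uniformly chosen $q'\in\mathrm{Succ}(\mu)$.

The MDP has polynomial size and is stopping. We claim that, for all $q\in Q$ and $-H<b\le B$,
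$$V(q,b)\le\varphi(b),\quad\text{with equality iff $(q,b)$ is winning.}\tag{2}$$

We use induction on $b$. For $b<0$ we have $V(q,b)=0<\varphi(b)$, and $(q,b)$ is not winning.

Let $b\ge0$. The value of $\mathsf{stop}$ is $\varphi(0)\le\varphi(b)$, with equality iff $b=0$. The value of a move $\mu=(q,c)$ is
$$\tfrac12\varphi(b+c)+\tfrac12\operatorname*{avg}_{q'\in\mathrm{Succ}(\mu)}V(q',b-c)\ \le\ \tfrac12\varphi(b+c)+\tfrac12\varphi(b-c)=\varphi(b).$$
By the induction hypothesis, equality holds iff all the configurations $(q',b-c)$ are winning. So no action exceeds $\varphi(b)$, and some action attains it exactly when $(q,b)$ is winning. This proves (2).

Consequently, $V(q_0,B)\ge\varphi(B)$ iff $(q_0,n_0)$ is winning. The threshold $\varphi(B)$ has polynomially many bits, and Lemma 3.1 replaces it by any fixed one. ∎

**Example 4.4.** For the game of Example 4.1 with $n_0=3$, we get $H=8$. For $b=0,1,2,3$, the numbers $64\,\varphi(b)$ are $8,9,10,11$, while the numbers $64\,V(q,b)$ are $8,8,10,10.5$. They agree exactly at the even budgets. ◇

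Multi-dimensional percentile queries for shortest paths with non-negative weights contain $\mathsf{Quantile}^{\max}_{\ge}$ and can be solved in exponential time [13]. Hence they are EXPTIME-complete as well.

### 4.2 Routing networks

A *routing network* is a directed graph whose edges carry finitely supported distributions of positive integer travel times. These are drawn independently at each traversal. A traveller picks each next edge knowing the time spent so far. In other words, a routing network is an MDP with positive costs in which each action has a single successor state. On such MDP, $\mathsf{Quantile}^{\max}_{\ge}$ is the *stochastic on-time arrival problem*.

**Chance can no longer redirect the run.** It can neither pick the next position of the game nor send the traveller into a lottery. We therefore store the position in the remaining time, modulo a number $R$. Each move gets an exit route that is always available, but is attractive only if the remaining time has the right residue.

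**Theorem 4.5.** *The stochastic on-time arrival problem is EXPTIME-complete, even if the underlying undirected graph is series-parallel.*

*Proof.* Take a countdown game with initial configuration $(q_0,n_0)$. By adding a bit to the positions that flips with every move, we may assume that no move $(r,c)$ has $r$ as a successor. Let $R=3|Q|$ and rename the positions so that $Q=\{0,3,\dots,R-3\}$. Let $H=2^h$ be the least power of two with $H\ge16(n_0+c_{\max})$. Put
$$D=h+2+R(H+1),\qquad x_0=Rn_0+q_0,\qquad B=D+x_0,\qquad \psi(x)=\frac34+\frac{x}{4RH}.$$
The configuration $(q,n)$ will correspond to the remaining time $D+Rn+q$ at the start vertex.

For a move $\mu=(r,c)$ and $r'\in\mathrm{Succ}(\mu)$, let $\delta_{\mu,r'}=Rc+r-r'$. Then $\delta_{\mu,r'}\ge3$, and the choice of $H$ gives $D+\delta_{\mu,r'}\le2RH$. Let $\bar\delta_\mu$ be the average of $\delta_{\mu,r'}$ over $r'$, and let $\eta_\mu=1/(2\bar\delta_\mu+1)$. Since $(1-\eta_\mu)/2=\eta_\mu\bar\delta_\mu$ and $\psi$ is affine,
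$$(1-\eta_\mu)\,\psi(x+\tfrac12)+\eta_\mu\operatorname*{avg}_{r'}\psi(x-\delta_{\mu,r'})=\psi(x).\tag{3}$$

*The network.* It has a start vertex $s$, a vertex $v_\mu$ for each move $\mu=(r,c)$, and a path $u_0,\dots,u_{h+1}=\mathsf{goal}$.

| Edge | Travel time |
|---|---|
| $s\to v_\mu$ | $1$ with probability $1-\eta_\mu$; otherwise $\delta_{\mu,r'}-1$ for a uniform $r'\in\mathrm{Succ}(\mu)$ |
| $v_\mu\to s$ | $1$ |
| $v_\mu\to u_0$ | $J\in\{r+R,\ r+2R\}$, with probabilities such that $\mathbb E[J]=2R-\frac12$ |
| $u_i\to u_{i+1}$ | $1+R2^i$ with probability $\frac12$ (with $\frac14$ if $i=h$); otherwise $1$ |
| $s\to\mathsf{goal}$ | $D$ with probability $\frac34$; each of $D+1,\dots,D+R-1$ with probability $\frac1{4RH}$; otherwise $B+R$ |

The network has polynomial size, and its underlying graph is series-parallel.

*The exit routes.* Let $E_\mu(z)$ be the probability that the route $v_\mu u_0\cdots u_{h+1}$ takes time at most $D-1+z$. Let $\lfloor z\rfloor_r$ be the largest integer that is at most $z$ and congruent to $r$ modulo $R$. We show that, for $z\ge-2RH$,
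$$E_\mu(z)\le\psi(\lfloor z\rfloor_r+\tfrac12),\quad\text{with equality if }z=Rn+r\text{ and }0\le n\le n_0.\tag{4}$$

The route takes time $J+h+1+RZ$. Here $Z$ is independent of $J$. It is uniform on $\{0,\dots,H-1\}$ with probability $\frac34$, and uniform on $\{H,\dots,2H-1\}$ otherwise. Hence, for integers $\nu\ge-2H$,
$$\mathbb P[Z<\nu]\le\frac12+\frac{\nu}{4H},\quad\text{with equality if }H\le\nu\le2H.$$
As $J\equiv r\pmod R$, the route takes time at most $D-1+z$ iff
$$Z<\nu:=H+2+\frac{\lfloor z\rfloor_r-J}{R}.$$
We have $\nu\ge-H-2\ge-2H$ and $\mathbb E[\nu]=H+(\lfloor z\rfloor_r+\frac12)/R$. Averaging over $J$ gives the inequality in (4). If $z=Rn+r$ with $0\le n\le n_0$, then $\nu\in\{H+n,H+n+1\}\subseteq[H,2H]$, which gives equality.

*The induction.* Let $W(x)=V(s,D+x)$. We claim that, for $-2RH\le x\le x_0$,
$$W(x)\le\psi(x),\quad\text{and if $x=Rn+q$ with $q\in Q$, equality holds iff $(q,n)$ is winning.}\tag{5}$$
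If $D+x<0$, then $W(x)=0<\psi(x)$. Since $x<0$, it encodes no winning configuration.

Let $D+x\ge0$. The edge $s\to\mathsf{goal}$ has value $0$ for $x<0$, and value $\psi(\min(x,R-1))$ otherwise. This is at most $\psi(x)$, with equality iff $0\le x<R$. For $x=Rn+q$, this means $n=0$.

The edge $s\to v_\mu$, where $\mu=(r,c)$, has value
$$(1-\eta_\mu)\max\{E_\mu(x),W(x-2)\}+\eta_\mu\operatorname*{avg}_{r'}\max\{E_\mu(x-\delta_{\mu,r'}+2),\,W(x-\delta_{\mu,r'})\}.$$
All arguments are at least $-2RH$, so (4) and the induction hypothesis apply.

Suppose that $x\not\equiv r\pmod R$. Then $\lfloor x\rfloor_r\le x-1$, and also $x-\delta_{\mu,r'}+2\le x-1$. Every term inside the maxima is therefore at most $\psi(x-\frac12)$, and the value is strictly below $\psi(x)$.

Suppose now that $x=Rn+r$. The first maximum is at most $\psi(x+\frac12)$, with equality if $n\ge0$. For the second one, let
$$y=x-\delta_{\mu,r'}=R(n-c)+r'.$$
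Both $y$ and $\lfloor y+2\rfloor_r$ are multiples of $3$, and they differ because $r'\ne r$. Thus $\lfloor y+2\rfloor_r\le y-3$, and $E_\mu(y+2)<\psi(y)$. The second maximum is therefore at most $\psi(y)$, with equality iff $(r',n-c)$ is winning.

By (3), the edge has value at most $\psi(x)$. Equality requires all $(r',n-c)$ to be winning. Conversely, if they are all winning, then $n\ge c>0$, so the first maximum is tight as well and equality holds.

This proves (5). Hence $V(s,B)\ge\psi(x_0)$ iff $(q_0,n_0)$ is winning. ∎

### 4.3 Conditional value-at-risk

As in [7], we use that CVaR becomes an expectation once the VaR is known. The algorithm tries every candidate for the VaR, and the reduction forces one candidate on all strategies.

**Theorem 4.6.** *Fix a rational $p\in(0,1)$. Given a stopping MDP and a rational $\rho$, deciding whether some strategy achieves $\mathrm{CVaR}_p\le\rho$ is EXPTIME-complete.*

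*Proof.* By (1), a suitable strategy exists iff
$$t+\tfrac1p\min_\sigma\mathbb E^\sigma[(K-t)^+]\le\rho$$
for some integer $0\le t\le\rho$. For each $t$, the minimum is an optimal expected total cost in the MDP that counts costs up to $t$ and charges only the excess. It can be computed in exponential time.

For hardness, take a countdown game and let $H=n_0+c_{\max}+1$. A state $q\in Q$ has the following actions.

- The action $\mathsf{stop}$ leads to $\mathsf{goal}$. It costs $4H$ with probability $\frac14$, and $0$ otherwise.
- With probability $\frac12$, a move $\mu=(q,c)$ pays $c$ and continues in a uniformly chosen successor. Otherwise it leads to $\mathsf{goal}$, at cost $2H-c$ or $0$, each with overall probability $\frac14$.

Let $X(q,b)=\min_\sigma\mathbb E^\sigma_q[(K-b)^+]$ and $\lambda(b)=H-b/2$. We claim that $X(q,b)\ge\lambda(b)$ for all $b\le n_0$, with equality iff $(q,b)$ is winning.

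Let $e$ be the least optimal expected cost over all $q\in Q$. The action $\mathsf{stop}$ shows that $e\le H$. Starting with a move costs at least $\frac12(c+e)+\frac14(2H-c)>e$ in expectation. So $e$ is attained by $\mathsf{stop}$, and the optimal expected cost is $H$ in every $q$. For $b<0$, this gives $X(q,b)=H-b>\lambda(b)$.

For $b\ge0$ we use induction. The action $\mathsf{stop}$ yields $H-b/4\ge\lambda(b)$, with equality iff $b=0$. A move yields
$$\tfrac12\operatorname*{avg}_{q'}X(q',b-c)+\tfrac14(2H-c-b)\ \ge\ \tfrac12\lambda(b-c)+\tfrac14(2H-c-b)=\lambda(b),$$
with equality iff all $(q',b-c)$ are winning. The claim follows.

Finally, let $\theta=\frac12\min(p,1-p)$. A new initial state enters $q_0$ at cost $0$ with probability $\theta$, and otherwise moves to $\mathsf{goal}$ at cost $n_0$. Every strategy then has $\mathrm{VaR}_p=n_0$. By (1), the optimal CVaR is $n_0+\frac\theta pX(q_0,n_0)$. It is at most $n_0+\frac\theta p\lambda(n_0)$ iff $(q_0,n_0)$ is winning. ∎

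## 5 Approximation

The reductions above separate their two cases by a very small margin.

**Example 5.1.** Apply the proof of Theorem 4.3 to Example 4.1. The deficit $\varphi(b)-V(q,b)$ equals $\frac1{8H}$ at $b=1$ and is halved by every further move. At $b=2j+1$ it is $2^{-j}/(8H)$, which is doubly exponentially small in the length of $b$. ◇

One might therefore hope that polynomially many digits of the optimum are easier to compute. We show that they are not. The refund will now be paid through a rare lottery with a large bonus, so that most runs survive for exponentially many steps.

### 5.1 Programs with coins

We first need a source problem with a constant margin.

**Definition 5.2.** A *program* has $k\ge1$ Boolean registers, initially $0$, and finitely many locations. These include an initial location $\ell_0$ and the final locations $\mathsf{acc}$ and $\mathsf{rej}$.

Each non-final location has a finite set of *instructions*. An instruction $a$ consists of an index $0\le i_a<k$, two bits $\beta_a,\beta'_a$, and a rational distribution over locations. It is *legal* if register $i_a$ holds $\beta_a$. Executing it writes $\beta'_a$ to that register and draws the next location. In every non-final location, some instruction must be legal for each register content.

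A controller observes the execution and chooses legal instructions. The *value* of the program is the maximal probability of reaching $\mathsf{acc}$. The program is *$T$-bounded* if every legal execution reaches a final location in fewer than $T$ steps.

**Proposition 5.3** ([3]). *Every language in P has a public-coin interactive proof whose verifier runs in polynomial time and logarithmic space, with one-way access to its coins and to the prover's messages. Members are accepted with probability at least $\frac23$ for some prover. Non-members are accepted with probability at most $\frac13$ for every prover.*

**Lemma 5.4.** *Let $\mathcal L\in\mathrm{EXPTIME}$. From a word $x$ one can compute in polynomial time a binary number $T$ and a $T$-bounded program whose value is at least $\frac23$ if $x\in\mathcal L$, and at most $\frac13$ otherwise.*

*Proof.* For a suitable polynomial $f$, padding each word $x$ to length $2^{f(|x|)}$ turns $\mathcal L$ into a language in P. Run the verifier of Proposition 5.3 on the padded word, representing its input tape by $x$ and a binary head position. This gives a one-tape machine over a binary alphabet that uses $\mathrm{poly}(|x|)$ cells and halts within $2^{\mathrm{poly}(|x|)}$ steps.

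Use one register per cell and one location per pair of control state and head position. A bit sent by the prover becomes a choice between instructions, and a coin becomes a random next location. Since the coins are public, controllers correspond to provers. ∎

### 5.2 Auditing the budget

We store the registers in the lowest $k$ bits of the remaining budget. An MDP cannot test these bits, so the strategy may execute illegal instructions. The next lottery detects this. By *bit $i$* of $z\in\mathbb Z$ we mean $\lfloor z/2^i\rfloor\bmod2$.

**Lemma 5.5.** *Let $H=2^h\ge4$, $0\le i<h$, $\beta\in\{0,1\}$ and $\kappa\in\{1,-1\}$, and let $g\in[0,H]$ be rational. Let $\chi(z)$ be $0$ if bit $i$ of $z$ is $\beta$, and $1$ otherwise. One can construct in polynomial time an acyclic Markov chain with $O(h)$ states such that*
$$\mathbb P[K\le b]=\varphi\big(b+g-\tfrac\kappa2\chi(b)\big)\qquad\text{for all integers }0\le b<H.$$

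*Proof.* Let $\gamma=H+g-1-\frac\kappa2\chi(-1)$, so that $0\le\gamma\le2H$. There are again three branches.

- With probability $\gamma/(8H)$ the chain pays nothing.
- With probability $\frac14$ it draws a uniform $z\in\{0,\dots,H-1\}$ bit by bit and pays $z$. It then finishes with probability
$$\alpha(z)=\tfrac12-\tfrac\kappa4\big(\chi(z)-\chi(z-1)\big),$$
and otherwise pays a further $H$.
- With the remaining probability it pays $H$.

The number $\alpha(z)$ depends only on bit $i$ of $z$ and on whether all lower bits vanish. So $O(h)$ states suffice. The sum of the $\alpha(z)$ telescopes, and
$$\mathbb P[K\le b]=\frac{\gamma}{8H}+\frac1{4H}\sum_{z=0}^b\alpha(z)=\frac{\gamma+b+1-\frac\kappa2(\chi(b)-\chi(-1))}{8H}.$$
Substituting $\gamma$ gives the claim. ∎

### 5.3 Hardness with a margin

**Theorem 5.6.** *Fix $\mathrm{opt}\in\{\max,\min\}$ and a rational $\tau\in(0,1)$. Given a stopping MDP, a budget $B$ and a rational $\varepsilon>0$, all in binary, it is EXPTIME-hard to distinguish $V^{\mathrm{opt}}(s_0,B)\ge\tau+\varepsilon$ from $V^{\mathrm{opt}}(s_0,B)\le\tau-\varepsilon$.*

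*Proof.* Let $\kappa=1$ for $\max$ and $\kappa=-1$ for $\min$. Take a $T$-bounded program from Lemma 5.4. By increasing $T$, we may assume that it is a power of two with $T\ge\max(2^k,256)$. Put
$$C=2^{k+1},\qquad B=CT^2,\qquad H=2B,\qquad \eta=\frac1{4T},\qquad u=\frac{\eta}{32H}.$$

*The MDP.* An instruction $a$ gets the cost
$$c_a=2^k+(\beta_a-\beta'_a)2^{i_a}\in[1,C].$$
If bit $i_a$ of $b$ is $\beta_a$, then subtracting $c_a$ sets it to $\beta'_a$ and preserves the other bits below $k$. The lowest $k$ bits of $B$ are zero. So the remaining budget tracks the registers along every legal execution.

The locations become states, with $s_0=\ell_0$. Each instruction $a$ becomes an action with two kinds of outcome.

- With probability $1-\eta$ it pays $c_a$ and draws the next location as in the program.
- With probability $\eta$ it enters, at cost $0$, the chain of Lemma 5.5 for $i_a$, $\beta_a$, $\kappa$ and the bonus $g_a=(4T-1)c_a\le H$. We write $\chi_a$ for the corresponding function $\chi$.

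The state $\mathsf{rej}$ is the start of the lottery $L_0$, and $\mathsf{acc}$ is the start of $L_{\kappa\eta/4}$. The MDP has polynomial size and is stopping.

*The surplus.* For a location $\ell$ and $-C\le b\le B$, define
$$w(\ell,b)=\frac{\kappa}{u}\big(V^{\mathrm{opt}}(\ell,b)-\varphi(b)\big).$$
For $b\ge0$, Lemma 4.2 gives $w(\mathsf{acc},b)=1$ and $w(\mathsf{rej},b)=0$. Since $\eta g_a=(1-\eta)c_a$, the affine terms cancel in the Bellman equation. For non-final $\ell$, for $b\ge0$ and for either sign $\kappa$, it becomes
$$w(\ell,b)=\max_a\Big(-2\chi_a(b)+(1-\eta)\,\mathbb E_a\big[w(\ell',b-c_a)\big]\Big),\tag{6}$$
where $\mathbb E_a$ averages over the next location $\ell'$.

We first bound the effect of exhausting the budget:
$$w(\ell,b)\le1+\frac{(1-\eta)^{b/C}}{u}.\tag{7}$$
For $b<0$ this holds because $|w(\ell,b)|\le1/u$. For $b\ge0$ it is clear in final locations. In the other locations it follows from (6) by induction on $b$, using $1\le c_a\le C$.

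If $b\ge B-CT$, then
$$(1-\eta)^{b/C}\le(1-\eta)^{T^2-T}\le e^{-(T-1)/4}.$$
Moreover, $1/u\le512\,T^4\le e^{(T-1)/4}$ because $T\ge256$. So (7) yields
$$w(\ell,b)\le2\qquad\text{whenever }b\ge B-CT.\tag{8}$$

*Illegal instructions do not pay off.* Consider a pair $(\ell,b)$ reached from $(\ell_0,B)$ by legal instructions, with $\ell$ non-final. Fewer than $T$ steps have been taken, so $b-c_a\ge B-CT\ge0$ for every instruction $a$. By (8), an illegal instruction contributes at most $-2+2(1-\eta)<0$ to the maximum in (6).

By backward induction over the finite tree of legal executions, every legal instruction contributes at least $0$, and one always exists. Hence only legal instructions matter, and
$$w(\ell_0,B)=\max\ \mathbb E\big[(1-\eta)^{N}\cdot\mathbf 1_{\mathsf{acc}\text{ is reached}}\big].$$
Here the maximum ranges over the controllers of the program, and $N<T$ is the length of the execution.

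We have $\frac34\le(1-\eta)^N\le1$. Thus $w(\ell_0,B)\ge\frac12$ if $x\in\mathcal L$, and $w(\ell_0,B)\le\frac13$ otherwise. In the two cases, $V^{\mathrm{opt}}(\ell_0,B)$ lies on opposite sides of $\varphi(B)+\frac5{12}\kappa u$, at distance at least $u/12$. These numbers have polynomially many bits.

For $\kappa=-1$ the two sides are exchanged, so we apply the construction to the complement of $\mathcal L$. Finally, Lemma 3.1 moves the threshold to $\tau$ and shrinks the margin by a constant factor. ∎

With a margin, strict and non-strict comparisons agree. Together with the upper bound of Section 3, this settles the remaining queries.

**Corollary 5.7.** *For all $\mathrm{opt}\in\{\max,\min\}$ and ${\rhd}\in\{\ge,>\}$, the problem $\mathsf{Quantile}^{\mathrm{opt}}_{\rhd}$ is EXPTIME-complete, even for stopping MDP and any fixed rational $\tau\in(0,1)$.*

## 6 Conclusion

We showed that one probabilistic upper bound on the total cost is as hard as an arbitrary Boolean combination of cost bounds. Since $\mathrm P\ne\mathrm{EXPTIME}$, this rules out polynomial-time algorithms unconditionally, for MDP as well as for routing networks. Table 1 lists the results.

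| Problem | Earlier bounds | This paper |
|---|---|---|
| $\mathsf{Quantile}^{\max}_{\ge}$ | PSPACE-hard [4], in EXPTIME [16] | EXPTIME-complete (Thm. 4.3) |
| Strict and universal queries | in EXPTIME [16] | EXPTIME-complete (Cor. 5.7) |
| Approximation, $\varepsilon$ in binary | exponential time [16] | EXPTIME-hard (Thm. 5.6) |
| On-time arrival | pseudo-polynomial time [15] | EXPTIME-complete (Thm. 4.5) |
| CVaR of total cost | exponential time [9, 11] | EXPTIME-complete (Thm. 4.6) |

*Table 1. Complexity of risk constraints on non-negative total cost.*

Our reductions use choices, cycles and binary costs. They do not determine the complexity of exact quantile queries for Markov chains or for MDP with unit costs. We also leave open whether approximation remains EXPTIME-hard in routing networks.
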